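\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{{\rm T}}
\newcommand{\F}{{\rm F}}
\newcommand{\var}{{\rm Var}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\w}{\omega}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of sublinear variance in the frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Can and Nakajima that the first passage time from $0$ to $x$ in the frog model on $\Z^d$, $d\geq 2$, has variance at most $C|x|_1/\log|x|_1$. The proof uses Talagrand's inequality and one known fact about the model: the passage time between neighbouring sites has finite moments. It needs no concentration bound for distant sites, no passage times with a deleted frog, and no theorem on lattice animals.
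\end{abstract}

\maketitle

\section{Introduction}
The frog model describes an infection carried by random walkers. One frog sits at each site of $\Z^d$, and at time zero only the frog at the origin is awake. A frog that is awake moves as a simple random walk and wakes every sleeping frog it meets. This paper concerns the fluctuations of the time at which a distant frog wakes up.

The study of the model began with the recurrence theorem of Telcs and Wormald \cite{TW}. Alves, Machado and Popov \cite{AMP} treated it as a first passage percolation and proved a shape theorem. Kubota \cite{K} obtained deviation bounds for the passage time, and its upper tail is the subject of the recent paper \cite{CKN2}.

We now give the definitions. Fix $d\geq 2$ and let $I=\Z^d\times\{1,2,\ldots\}$. Let $\w=(\w_i)_{i\in I}$ be independent random variables, uniform on the $2d$ unit vectors of $\Z^d$. We call them \emph{steps}. The frog from $y$ follows the walk ${\rm S}^y_j=y+\w_{y,1}+\cdots+\w_{y,j}$. Put $t(u,v)=\inf\{j\geq 0:{\rm S}^u_j=v\}$, and define the first passage time by
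$$\T(u,v)=\inf\Big\{\sum_{k=1}^{\ell}t(y_{k-1},y_k):\ \ell\geq 1,\ y_0=u,\ y_1,\ldots,y_{\ell-1}\in\Z^d,\ y_\ell=v\Big\}.$$
We abbreviate $\T(0,x)$ to $\T(x)$. In every configuration $\w$,
\begin{equation}\label{sub}
|u-v|_1\leq \T(u,v)\leq t(u,v),\qquad \T(u,w)\leq \T(u,v)+\T(v,w).
\end{equation}

Our purpose is to give a simpler proof of the main result of \cite{CN}.

\begin{theo}[Can and Nakajima]\label{mt}
For each $d\geq 2$ there is a constant $C=C(d)$ such that, whenever $x\in\Z^d$ and $|x|_1\geq 2$,
$$\var(\T(x))\leq \frac{C|x|_1}{\log|x|_1}.$$
\end{theo}

The condition $|x|_1\geq2$ only makes the logarithm positive. The theorem shows that $(\T(x)-\E\T(x))/\sqrt{|x|_1}$ tends to zero in probability, so there is no nondegenerate limit law on the diffusive scale.

The first bound of this form is due to Benjamini, Kalai and Schramm \cite{BKS}, for first passage percolation with two-valued weights. They combined an inequality of Talagrand \cite{T} with an averaging over translations. General weights were treated by entropy methods in \cite{BR,DHS}, and Can and Nakajima adapted those methods to the frog model. We return to Talagrand's inequality and apply it to the finite-valued variables that encode the model, as van den Berg and Kiss \cite{BK} did for bounded dependent weights.

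\subsection{Sketch of the proof}
Let $\nabla_i\T(x)$ be the change in $\T(x)$ when the single step $\w_i$ is resampled. We reduce everything to the Efron--Stein sum
\begin{equation}\label{energy}
\kE(x)=\sum_{i\in I}\E\big[(\nabla_i\T(x))^2\big].
\end{equation}

We first prove that $\var(\T(x))\leq C(m^2+\kE(x)/\log m)$ for every integer $m\geq2$. A step can matter only if its frog lies on the optimal path, before or after the resampling. On average over a cube of side $m$, this has probability at most $Cm^{-1/2}$. The Cauchy--Schwarz inequality then separates the $L^1$ and $L^2$ norms in Talagrand's inequality, which gives the logarithm.

We then prove that $\kE(x)\leq C|x|_1$. If one step used by the optimal path is changed, one frog misses its target by a distance of at most $2$. So the delay is at most a passage time over distance $2$ in the changed configuration. Prescribing one step multiplies probabilities by at most $2d$, so sites with a large delay are rare. A geometric series shows that no path can collect many of them.

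\subsection{Comparison with the original proof}
We take three ideas from \cite{CN}: the repair of a path after one step has changed, the estimate showing that an optimal path rarely follows one frog for long \cite[Lemma 2.4]{CN}, and the sorting of sites by the size of their cost. They are all proved again below. The spatial average is the form of the averaging of \cite{BKS} used in \cite{AZ,DHS,CN}. The savings are the following.
\begin{itemize}
\item In \cite{CN}, the $L^1$ estimate is a separate argument about a martingale that reveals whole trajectories. It needs its own modified passage time, its own bound on weights of paths, and a bound on the largest jump. Here it follows from the $L^2$ estimate by \eqref{cs}.
\item The proof in \cite{CN} needs tail bounds for two passage times in which a frog is deleted, and obtains them by going through the proofs of \cite{AMP,K} again. We never delete a frog, and use the union bound \eqref{Rtail} instead. A similar change of measure, for Bernoulli initial configurations, appears in \cite[Lemma 2.1]{CKN}.
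\item The lattice animal theorem and the tessellation in \cite{CN} are replaced by Lemma \ref{path}, which is used once. Its proof is a first moment count, of the kind familiar from greedy lattice animals \cite{CGGK}. It applies directly to a random path, so no truncation of the length is needed.
\item The concentration inequality of \cite{K} is not used, nor is any large deviation bound for distant sites.
\end{itemize}
Apart from textbook facts, the only results quoted without proof are Lemmas \ref{amp} and \ref{tal}.

\subsection{Notation}
\begin{itemize}
\item $|x|_1$ is the $\ell^1$ norm of $x$, $\#A$ is the cardinality of $A$, $\|\cdot\|_p$ is the $L^p$ norm, and $a_+=\max\{a,0\}$.
\item A \emph{path} is a finite sequence $\gamma=(y_k)_{k=0}^{\ell}$ of distinct sites, not necessarily adjacent. We put $|\gamma|_1=\sum_{k=1}^{\ell}|y_k-y_{k-1}|_1$.
\item $\T(u,v;\w')$ is the passage time in the configuration $\w'$.
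\item $\w^i$ is obtained from $\w$ by replacing $\w_i$ with an independent copy, and $\nabla_if=f(\w^i)-f(\w)$. The pair $(\w,\w^i)$ is exchangeable, so $\nabla_if$ has a symmetric law.
\item Constants $C$ depend only on $d$, and constants $C_p$ only on $d$ and $p$. Their values may differ between occurrences.
\end{itemize}

\subsection{Organization of this paper}
Section 2 contains the two quoted results, their direct consequences, and the lemma on weights of paths. Theorem \ref{mt} is proved in Section 3.

\section{Preliminaries}
\subsection{Moment estimates on first passage times}

\begin{lem}[{\cite[Theorem 3.2]{AMP}}]\label{amp}
For $d\geq2$ and each fixed $z\in\Z^d$, there are constants $A,\alpha>0$ such that $\pp(\T(z)\geq n)\leq A\exp(-n^{\alpha})$ for all $n\geq 1$.
\end{lem}

We use this only to know that $\T(z)$ has finite moments when $|z|_1=1$. Applying \eqref{sub} along a shortest lattice path from $u$ to $v$, and then Minkowski's inequality, we get
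\begin{equation}\label{mom}
\|\T(u,v)\|_p\leq C_p|u-v|_1\qquad (p\geq 1,\ u,v\in\Z^d).
\end{equation}

From now on, fix $x\neq0$. Almost surely $\T(x)$ is finite, and the infimum defining it is attained because it is taken over integers. Erasing loops from a minimizer gives an optimal path from $0$ to $x$. Let $\gamma_x=(y_k)_{k=0}^{\ell}$ be the first optimal path in a fixed enumeration of all paths, and put $t_k=t(y_{k-1},y_k)\geq1$. Every portion of $\gamma_x$ is itself optimal:
\begin{equation}\label{opt}
t_{a+1}+\cdots+t_b=\T(y_a,y_b)\qquad(0\leq a\leq b\leq \ell).
\end{equation}
Also $\ell\leq|\gamma_x|_1\leq \T(x)$, by \eqref{sub}.

\begin{lem}\label{box}
If $Q$ is a translate of $\{1,\ldots,m\}^d$, then $\sum_{y\in Q}\pp(y\in\gamma_x)\leq Cm^{3/2}$.
\end{lem}
\begin{proof}
Applying \eqref{opt} to the first and last sites of $\gamma_x$ in $Q$ shows that $\#(\gamma_x\cap Q)\leq 1+\max_{u,v\in Q}\T(u,v)$. By \eqref{mom},
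\[
\E\max_{u,v\in Q}\T(u,v)\leq\Big(\sum_{u,v\in Q}\E\big[\T(u,v)^{4d}\big]\Big)^{1/(4d)}\leq (m^{2d})^{1/(4d)}\,Cm=Cm^{3/2}.\qedhere
\]
\end{proof}

\subsection{The weight of a path in dependent site-percolation}
Call a sequence of sites \emph{$r$-separated} if any two of its terms are at $\ell^1$ distance greater than $2r$.

\begin{lem}\label{path}
Let $r\geq1$ be an integer and let $0<\lambda\leq1$. Let $(A_v)_{v\in\Z^d}$ be events of probability at most $(\lambda/3)^{d+2}$, such that $A_{v_1},\ldots,A_{v_n}$ are independent whenever $(v_1,\ldots,v_n)$ is $r$-separated. Then every random path $\gamma$ starting at $0$, however it depends on these events, satisfies
$$\E\sum_{v\in\gamma}\I(A_v)\leq(2r+1)^d\,\lambda\,(\E|\gamma|_1+1).$$
\end{lem}
\begin{proof}
With $v_0=0$, define
$$Z=\sum_{n\geq1}\ \sum_{\substack{(v_1,\ldots,v_n)\\ r\text{-separated}}}\ \prod_{k=1}^{n}\I(A_{v_k})\,e^{1-\lambda|v_k-v_{k-1}|_1}.$$
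Since $\sum_{v\in\Z^d}e^{-\lambda|v|_1}\leq(1+2/\lambda)^d\leq(3/\lambda)^d$, independence gives
$$\E Z\leq\sum_{n\geq1}(e\lambda^2/9)^n\leq\lambda.$$
Let $N$ be the number of sites $v\in\gamma$ at which $A_v$ occurs. If $N\geq1$, some residue class modulo $(2r+1)\Z^d$ contains $n\geq N/(2r+1)^d$ of these sites. In the order of $\gamma$, they form an $r$-separated sequence with $\sum_{k=1}^n|v_k-v_{k-1}|_1\leq|\gamma|_1$. Hence $Z\geq e^{n-\lambda|\gamma|_1}\geq n-\lambda|\gamma|_1$. So in all cases $N\leq(2r+1)^d(\lambda|\gamma|_1+Z)$, and we take expectations.
\end{proof}

\subsection{Talagrand's inequality}
The next inequality was proved in \cite{T} for two-valued variables. For variables with finitely many values, see \cite[Theorem 3.2]{BK}, or \cite[Theorem 1]{CL} and the product example following it.

\begin{lem}\label{tal}
Let $J\subset I$ be finite and let $g$ be a function of $\w_J=(\w_i)_{i\in J}$. Put $D_ig=\E(g\mid\w_{J\setminus\{i\}})-g$. Then, with $C$ depending only on $d$,
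$$\var(g)\leq C\sum_{i\in J}\frac{\|D_ig\|_2^2}{1+\log(\|D_ig\|_2/\|D_ig\|_1)},$$
where terms with $D_ig=0$ are omitted.
\end{lem}

\begin{cor}\label{talcor}
For every square integrable function $f$ of $\w$ and every $K>1$,
$$\var(f)\leq \frac{C}{\log K}\sum_{i\in I}\|\nabla_if\|_2^2+CK^2\sum_{i\in I}\|\nabla_if\|_1^2.$$
\end{cor}
\begin{proof}
Apply Lemma \ref{tal} to $g=\E(f\mid\w_J)$. The $i$-th term is at most $\|D_ig\|_2^2/\log K$ if $\|D_ig\|_2\geq K\|D_ig\|_1$, and at most $K^2\|D_ig\|_1^2$ otherwise. Moreover $D_ig=\E(\nabla_if\mid\w_J)$, so $\|D_ig\|_p\leq\|\nabla_if\|_p$ for $p=1,2$. Finally, $g\to f$ in $L^2$ as $J$ increases to $I$.
\end{proof}

\section{Proof of Theorem \ref{mt}}
\subsection{Spatial averaging}
Recall the sum $\kE(x)$ from \eqref{energy}.

\begin{prop}\label{prop1}
For every integer $m\geq2$,
$$\var(\T(x))\leq C\Big(m^2+\frac{\kE(x)}{\log m}\Big).$$
\end{prop}
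\begin{proof}
Let $B=\{1,\ldots,m\}^d$ and $\F=m^{-d}\sum_{z\in B}\T(z,z+x)$. By \eqref{sub},
$$|\T(z,z+x)-\T(x)|\leq\T(0,z)+\T(z,0)+\T(x,z+x)+\T(z+x,x).$$
Thus $\|\F-\T(x)\|_2\leq Cm$ by \eqref{mom}, and
\begin{equation}\label{compare}
\var(\T(x))\leq2\var(\F)+Cm^2.
\end{equation}

Put $a_{y,j}=\|\nabla_{y,j}\T(x)\|_2^2$ and $\bar a_{y,j}=m^{-d}\sum_{z\in B}a_{y-z,j}$, so that $\sum_{y,j}\bar a_{y,j}=\kE(x)$. Changing a step of a frog outside $\gamma_x$ cannot increase $\T(x)$. By symmetry,
$$\pp(\nabla_{y,j}\T(x)\neq0)=2\pp(\nabla_{y,j}\T(x)>0)\leq2\pp(y\in\gamma_x),$$
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\|\nabla_{y,j}\T(x)\|_1^2\leq2\pp(y\in\gamma_x)\,a_{y,j}.
\end{equation}

By translation invariance, $\nabla_{y,j}\T(z,z+x)$ has the same law as $\nabla_{y-z,j}\T(x)$. Hence $\|\nabla_{y,j}\F\|_2^2\leq\bar a_{y,j}$ by convexity. By \eqref{cs}, the Cauchy--Schwarz inequality and Lemma \ref{box},
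\begin{align*}
\|\nabla_{y,j}\F\|_1^2&\leq\Big(m^{-d}\sum_{z\in B}\sqrt{2\pp(y-z\in\gamma_x)\,a_{y-z,j}}\Big)^2\\
&\leq2\bar a_{y,j}\,m^{-d}\sum_{z\in B}\pp(y-z\in\gamma_x)\leq Cm^{3/2-d}\,\bar a_{y,j}.
\end{align*}
As $d\geq2$, we have $m^{3/2-d}\leq m^{-1/2}$. Corollary \ref{talcor} with $K=m^{1/8}$ now yields
$$\var(\F)\leq C\Big(\frac1{\log m}+m^{-1/4}\Big)\kE(x)\leq\frac{C\kE(x)}{\log m}.$$
Together with \eqref{compare}, this proves the proposition.
\end{proof}

\subsection{The Efron--Stein sum and the proof of Theorem \ref{mt}}

\begin{prop}\label{prop2}
We have $\kE(x)\leq C|x|_1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{mt} from Proposition \ref{prop2}]
For $|x|_1\geq2$, take $m=\lceil|x|_1^{1/4}\rceil\geq2$ in Proposition \ref{prop1}. Then
\[
\var(\T(x))\leq C\Big(|x|_1^{1/2}+\frac{|x|_1}{\log|x|_1}\Big)\leq\frac{C|x|_1}{\log|x|_1}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop2}}
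For $i\in I$ and a unit vector $\sigma$, let $\w^{i\to\sigma}$ be the configuration $\w$ with its $i$-th step set equal to $\sigma$. Define the \emph{repair time} at a site $v$ by
$$R(v)=\sup\big\{\T(u,v;\w^{i\to\sigma}):\ |u-v|_1\leq2,\ i\in I,\ |\sigma|_1=1\big\}.$$
For an integer $r\geq1$, define the event
$$A^r_v=\{R(v)\geq r\}\cup\{t(u,v)=\T(u,v)=r\text{ for some }u\in\Z^d\}.$$
The following lemma, proved in Section \ref{sec:rare}, says that these events are local and rare. In particular, every $R(v)$ is almost surely finite.

\begin{lem}\label{rare}
Let $v\in\Z^d$ and $r\geq1$.
\begin{itemize}
\item[(i)] $A^r_v$ depends only on the steps indexed by
$$\Lambda=\{(y,j)\in I:\ |y-v|_1\leq r,\ j\leq r\}.$$
\item[(ii)] $\pp(A^r_v)\leq C_pr^{-p}$ for every $p\geq1$.
\end{itemize}
\end{lem}

Consider the effect on $\gamma_x=(y_k)_{k=0}^\ell$ of resampling the step $\w_i$. Unless $i=(y_{k-1},j)$ for some $1\leq k\leq\ell$ and $j\leq t_k$, none of the times $t_1,\ldots,t_\ell$ changes, and so $\nabla_i\T(x)\leq0$.

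Suppose that $i$ has this form. In $\w^i$, the frog from $y_{k-1}$ stands after $t_k$ steps at a site $u$ with $|u-y_k|_1\leq2$. The sites of $\gamma_x$ are distinct, so its other frogs keep their trajectories. By \eqref{sub},
$$\T(0,x;\w^i)\leq(t_1+\cdots+t_k)+\T(u,y_k;\w^i)+(t_{k+1}+\cdots+t_\ell)\leq\T(x)+R(y_k).$$
There are $t_k$ such indices $i$ for each $k$. By the symmetry of $\nabla_i\T(x)$,
$$\kE(x)=2\sum_{i\in I}\E\big[(\nabla_i\T(x))_+^2\big]\leq2\,\E\sum_{k=1}^{\ell}t_kR(y_k)^2.$$
If $r=\max\{t_k,R(y_k)\}$, then $t_kR(y_k)^2\leq r^3$, and $A^r_{y_k}$ occurs because $t_k=\T(y_{k-1},y_k)$ by \eqref{opt}. Therefore
\begin{equation}\label{scales}
\kE(x)\leq2\sum_{r\geq1}r^3\,\E N_r,\qquad\text{where } N_r=\sum_{v\in\gamma_x}\I(A^r_v).
\end{equation}

By Lemma \ref{rare}, there is $r_0=r_0(d)$ such that for $r\geq r_0$ the events $(A^r_v)_{v\in\Z^d}$ satisfy the hypotheses of Lemma \ref{path} with $\lambda=r^{-d-5}$. Since $\E|\gamma_x|_1\leq\E\T(x)\leq C|x|_1$, we obtain
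$$\E N_r\leq Cr^{-5}|x|_1\qquad(r\geq r_0).$$
For $r<r_0$, we use $\E N_r\leq\E\T(x)+1\leq C|x|_1$. Inserting these bounds in \eqref{scales} gives $\kE(x)\leq C|x|_1$. \qed

\subsection{Proof of Lemma \ref{rare}}\label{sec:rare}
(i) Consider a sequence of sites that ends at $v$ and has total time at most $r$. By \eqref{sub} it stays within distance $r$ of $v$, and it uses at most the first $r$ steps of each of its frogs. Hence, for every $u$, both $\min\{\T(u,v),r+1\}$ and $\min\{t(u,v),r+1\}$ are functions of the steps in $\Lambda$. For these functions, changing a step outside $\Lambda$ has the same effect as resetting a step of $\Lambda$ to its current value. Thus
\begin{equation}\label{union}
\{R(v)\geq r\}=\bigcup_{u:|u-v|_1\leq2}\ \bigcup_{i\in\Lambda}\ \bigcup_{|\sigma|_1=1}\{\T(u,v;\w^{i\to\sigma})\geq r\},
\end{equation}
and (i) follows.

(ii) The law of $\w^{i\to\sigma}$ is $\pp(\,\cdot\mid\w_i=\sigma)$, which is at most $2d\,\pp(\cdot)$. So \eqref{union}, \eqref{mom} and Markov's inequality give
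\begin{equation}\label{Rtail}
\pp(R(v)\geq r)\leq C\,\#\Lambda\max_{u:|u-v|_1\leq2}\pp(\T(u,v)\geq r)\leq C_pr^{d+1-p}.
\end{equation}
The event $\{t(u,v)=\T(u,v)=r\}$ is possible for at most $(2r+1)^d$ sites $u$. If $|u-v|_1\leq r^{2/3}$, its probability is at most $\pp(\T(u,v)\geq r)\leq C_pr^{-p/3}$, by \eqref{mom}. Otherwise it forces $|{\rm S}^u_r-u|_1>r^{2/3}$, which has probability at most $2d\exp(-r^{1/3}/(2d^2))$ by Hoeffding's inequality in each coordinate. Since $p$ is arbitrary, (ii) follows. \qed

\end{document}
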